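# Hecke tangents and singular spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a general point of the moduli space of stable bundles with fixed determinant on a complex curve of genus $g\ge 4$. Hwang and Ramanan proved that the Hitchin discriminant at $E$ is dual to the variety of Hecke tangents. We give a short proof, based on the formula for the derivative of a determinant and on the fact that a non-scalar rational endomorphism of $E$ has more than two poles. It also shows that the tangent morphism is an embedding when $g=4$. We then give a short proof, for $g\ge 3$, that a surjective morphism between two such moduli spaces is biregular if it is finite outside codimension 2. This condition is automatic when rank and degree are coprime, and in the other cases the original proof uses it tacitly.

## 1. Introduction

The minimal rational curves on a variety single out directions in its tangent spaces. An integrable system on its cotangent bundle singles out a discriminant in its cotangent spaces. Moduli spaces of vector bundles carry both structures.

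Let $C$ be a smooth complex projective curve of genus $g$, and let $M=\mathcal{SU}^s_C(r,d)$ be the moduli space of stable bundles of rank $r\ge2$ with a fixed determinant of degree $d$. At a general $E\in M$, the directions of Hecke curves form the *variety of Hecke tangents* $\mathcal C_E\subset\mathbf PT_E(M)$. The cotangent vectors with singular spectral curve form the *Hitchin discriminant* $\mathcal S_E\subset\mathbf PT^*_E(M)$. Our aim is a short proof of the main result of Hwang and Ramanan [HR, Theorem 4.4].

**Theorem 4.1** *Let $g\ge4$ and let $E\in M$ be general. Then $\mathcal S_E$ is the dual variety of $\mathcal C_E$.*

The proof in [HR] has two parts. The tangent morphism is controlled by an induction on the rank, carried out once for $g\ge5$ and again for $g=4$. The duality is then checked at a general point of the discriminant. That step uses nodal spectral curves, the irreducibility of their Hitchin fibers and Laumon's theorem on the nilpotent cone.

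We need none of these. A computation with one matrix shows that a Higgs field has singular spectral curve exactly when it defines a singular divisor on the variety of Hecke curves through $E$. It then suffices to know that the tangent morphism is an embedding. We prove this for all $g\ge4$ by looking at the characteristic polynomial of an endomorphism with two poles.

The chief application in [HR] is their Theorem 5.6, on morphisms between moduli spaces. We prove the following form of it directly, without Hecke curves.

**Theorem 5.1** *Let $C,C'$ have genus $g\ge3$, and let $f:\mathcal{SU}^s_C(r,d)\to\mathcal{SU}^s_{C'}(r,d)$ be a surjective morphism. Assume that*

$(*)$ *$f$ is finite over the complement of a closed subset of codimension $\ge2$.*

*Then $f$ is biregular.*

Condition $(*)$ holds for every proper $f$, so it is no restriction when $r$ and $d$ are coprime. In [HR] the theorem is stated for $g\ge4$ without $(*)$. **We do not prove it without $(*)$ in the non-coprime case.** However, the argument of [HR] takes for granted a completeness property which implies $(*)$ (Remark 5.2). So Theorem 5.1 covers every morphism to which that argument applies, and adds genus 3.

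Let us indicate what comes from earlier work.

- Regarding a Higgs field as a divisor on a flag bundle is the idea of [HR], whose Lemma 4.5 gives one implication of our Lemma 4.2 when all eigenspaces are lines. Lemma 4.2 is a version with a parameter of the classical duality between rank one nilpotent matrices and matrices with a repeated eigenvalue (see [Te]).
- The formula for the tangent morphism is due to Hwang [Hw]. Controlling Hecke transforms by degree bounds on subbundles goes back to [NR]. Our commutator argument for hyperelliptic curves is modeled on [Lau].
- Biswas, Gómez and Muñoz [BGM] simplified the proofs of the Torelli and automorphism theorems of [HR] by avoiding the dual variety. They also reproved that the discriminant is swept out by rational curves. In rank 2, Hitchin [Hi2] describes the Hecke transforms of Higgs fields which appear in Corollary 4.3.
- That automorphisms permute Hitchin fibers is used in [KP] and [BGM]. Section 5 adapts this to finite maps. Pal [Pal] states a theorem on self-maps of Fano manifolds with integrable cotangent bundle, so deducing rigidity from integrability is not a new idea. We have not compared his proof with ours.

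## 2. General bundles and Hitchin fibers

In this section $g\ge3$. Write $\omega$ for the canonical bundle of $C$, $\operatorname{ad}E$ for the bundle of traceless endomorphisms of $E$, and $n$ for $\dim M$. The spaces $T_E(M)=H^1(\operatorname{ad}E)$ and $T^*_E(M)=H^0(\operatorname{ad}E\otimes\omega)$ are paired by Serre duality. We use the following well-known bound and recall its proof.

**Proposition 2.1 [Lan]** *Let $E\in M$ be general. A subsheaf $G\subset E$ of rank $k$, with $0<k<r$, satisfies $kd-r\deg G\ge k(r-k)(g-1)$. In particular, if $g\ge4$, then*
$$\deg G\le \frac{kd}{r}-\frac32. \tag{1}$$

*Proof.* We may assume that $G$ is a subbundle. By stability, only finitely many degrees could violate the bound. Apply generic smoothness to the corresponding relative Quot schemes, over an étale cover of $M$ carrying a universal bundle. If one of them is dominant, we obtain a pair $G\subset E$ violating the bound such that $G$ extends to every first order deformation of $E$.

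The obstruction map $H^1(\operatorname{ad}E)\to H^1(G^*\otimes E/G)$ is then zero. It is also surjective, being induced by a surjection of sheaves on a curve. Hence
$$0\le\chi(G^*\otimes E/G)=kd-r\deg G-k(r-k)(g-1),$$
a contradiction. For (1), note that $k(r-k)\ge r/2$. $\Box$

The *spectral curve* of $\theta\in T^*_E(M)$ is the subscheme $\det(\lambda-\theta)=0$ of the total space of $\omega$. The coefficients of this equation define the Hitchin map
$$h:T^*(M)\to W=\bigoplus_{i=2}^rH^0(\omega^i),\qquad \dim W=n.$$
Let $\mathcal D\subset W$ be the locus of singular spectral curves. Then $\mathcal S_E$ is the projectivization of $h^{-1}(\mathcal D)\cap T^*_E(M)$.

The remaining facts in this section are standard. **They are not used in the proof of Theorem 4.1.**

**Proposition 2.2** *The locus $\mathcal D$ is a hypersurface* [KP, Corollary 1.5]. *For $s\notin\mathcal D$, the fiber $h^{-1}(s)$ is an open subset of an abelian variety of dimension $n$* [Hi1], [BNR]. *For general $s$, its complement in that abelian variety has codimension $\ge2$* [Fa, Theorem II.6].

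**Proposition 2.3** *The projective moduli space $\overline M$ of semistable bundles is locally factorial with Picard group $\mathbf Z$* [DN]. *The variety $M$ is simply connected* [DU].

**Corollary 2.4** *The projection to $M$ of a complete curve in $T^*(M)$ meets every nonzero effective divisor of $M$.*

*Proof.* The projection is a complete curve, because the cotangent spaces are affine. The closure of the divisor in $\overline M$ is ample. $\Box$

## 3. The tangent morphism of Hecke curves

Let $g\ge4$ and let $E\in M$ be general. Take $x\in C$ and nonzero elements $v\in E_x$, $\varphi\in E_x^*$ with $\varphi(v)=0$. Let $E^\varphi\subset E$ be the sheaf of sections $s$ with $\varphi(s(x))=0$. Choose a coordinate $z$ centered at $x$ and a local frame $e_1,\dots,e_r$ with $e_1(x)=v$ and $e_2^*(x)=\varphi$. The associated *Hecke curve* is the family
$$E_{[a:b]}=E^\varphi+\mathcal O\cdot(ae_2+bz^{-1}e_1),\qquad [a:b]\in\mathbf P_1,$$
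of modifications of $E$ at $x$. We have $E_{[1:0]}=E$. All members have determinant $\det E$, and they are stable by (1), since each contains $E^\varphi$ with colength 1. These curves are parametrized by the smooth projective variety $F_E$ of triples $(x,[v],[\varphi])$, which is denoted $\mathbf P\Omega_E$ in [HR].

Put $N=v\otimes\varphi$. The bundle $E_{[1:t]}$ has local frame $(1+tN/z)e_i$. So the tangent vector of the Hecke curve at $E$ is, up to sign, the class in $H^1(\operatorname{ad}E)$ of the polar part $N/z$. Its value on a cotangent vector $\theta=\Theta(z)\,dz$ is
$$\operatorname{Res}\operatorname{tr}(N\theta/z)=\varphi\,\Theta(0)\,v. \tag{2}$$
The *tangent morphism* $\tau_E:F_E\to\mathbf PT_E(M)$ sends $(x,[v],[\varphi])$ to this functional, and its image is $\mathcal C_E$.

**Theorem 3.1** *For $g\ge4$ and general $E$, the map $\tau_E$ is everywhere defined and is an embedding.*

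*Proof.* Let $\hat F$ be the $\mathbf C^\times$-bundle over $F_E$ consisting of pairs $(x,N)$, where $N\in(\operatorname{ad}E)_x\otimes T_x(C)$ has rank one. Formula (2) defines a $\mathbf C^\times$-equivariant map $\hat\tau:\hat F\to T_E(M)$. It suffices to show that $\hat\tau$ is an injective immersion, since injectivity and equivariance force it to be nowhere zero.

We use Serre duality in the following form. A polar part whose residue pairing with every $\theta$ vanishes is the polar part of a rational section of $\operatorname{ad}E$.

Suppose $\hat\tau(x_1,N_1)=\hat\tau(x_2,N_2)$, with $N_i=v_i\otimes\varphi_i$. Then some rational endomorphism $\psi$ has total polar part $N_1/z_1-N_2/z_2$. For a local section $s$ of $E$, the section $\psi s$ is regular provided that
$$\varphi_1(s(x_1))=\varphi_2(s(x_2))=0.$$
These are two linear conditions, so $\psi$ is a constant scalar by Proposition 3.2 below. Its polar part therefore vanishes, and $(x_1,N_1)=(x_2,N_2)$.

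A tangent vector to $\hat F$ at $(x,N)$ has the form $(c,\dot N)$, with $c\in\mathbf C$ and $\dot N=\dot v\otimes\varphi+v\otimes\dot\varphi$ traceless. Its image under $d\hat\tau$ is the functional
$$\theta\mapsto\operatorname{tr}\big(cN\Theta'(0)+\dot N\Theta(0)\big).$$
If this vanishes, some $\psi$ has total polar part $cN/z^2+\dot N/z$. Now $\psi s$ is regular provided that
$$\varphi(s(0))=0,\qquad c\,\varphi(s'(0))+\dot\varphi(s(0))=0.$$
Again $\psi$ is a constant scalar, so $c=0$ and $\dot N=0$. $\Box$

**Proposition 3.2** *Let $g\ge4$ and let $E$ be general. If a rational endomorphism $\psi$ of $E$ maps a subsheaf $E'\subset E$ of colength $\le2$ into $E$, then $\psi$ is a constant scalar.*

Hyperelliptic curves require one lemma.

**Lemma 3.3** *Let $C$ be hyperelliptic of genus $g\ge4$, with hyperelliptic line bundle $H$. For general $E$, no section $\psi$ of $\operatorname{End}E\otimes H$ has $r$ distinct eigenvalues at the general point of $C$.*

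*Proof.* Take $E$ in the open set where $h^0(\operatorname{End}E\otimes H)$ is minimal. By base change, $\psi$ extends to every first order deformation of $E$. Thus $[\eta,\psi]=0$ in $H^1(\operatorname{End}E\otimes H)$ for all $\eta\in H^1(\operatorname{ad}E)$.

Put $L=\omega\otimes H^{-1}$. For $\sigma\in H^0(\operatorname{ad}E\otimes L)$ we get
$$\operatorname{tr}(\eta[\psi,\sigma])=\operatorname{tr}([\eta,\psi]\sigma)=0\quad\text{in }H^1(\omega).$$
Hence $[\psi,\sigma]=0$ by Serre duality. So every $\sigma$ is a section of $\mathcal Z\otimes L$, where $\mathcal Z\subset\operatorname{ad}E$ is the kernel of $[\psi,\cdot\,]$.

If $\psi$ has distinct eigenvalues, then $\mathcal Z$ has rank $r-1$. Since $\omega=H^{g-1}$, the bundle $L$ is $H$ twisted by an effective divisor of degree $2g-6$. Riemann–Roch and Serre duality give
$$\begin{aligned}(r^2-1)(g-3)&=h^0(\operatorname{ad}E\otimes L)-h^0(\operatorname{ad}E\otimes H)\\&\le h^0(\mathcal Z\otimes L)-h^0(\mathcal Z\otimes H)\le(r-1)(2g-6).\end{aligned}$$
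This is impossible for $g\ge4$ and $r\ge2$. $\Box$

*Proof of Proposition 3.2.* Let $D$ be the zero divisor of $\det E'\to\det E$, so that $\deg D\le2$ and $E(-D)\subset E'$. Since $\lambda-\psi$ maps $E'$ into $E$, the coefficients of $P(\lambda)=\det(\lambda-\psi)$ lie in $H^0(\mathcal O(D))$.

We claim that $P$ has a root $\lambda_0\in\mathbf C$. This is clear if its coefficients are constant. Otherwise $C$ is hyperelliptic, $\mathcal O(D)=H$, and $H^0(\mathcal O(D))$ has a basis $1,t$. Write $P=a(\lambda)+t\,b(\lambda)$ with $a,b\in\mathbf C[\lambda]$. If $a$ and $b$ had no common root, $P$ would be irreducible over $\mathbf C(t)$, and so would have distinct roots. As $\psi$ is a section of $\operatorname{End}E\otimes H$, this contradicts Lemma 3.3. The claim follows.

The map $\lambda_0-\psi:E'\to E$ thus has rank less than $r$. If it is nonzero, its kernel and image are subsheaves of $E$ of positive ranks adding up to $r$. By (1),
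$$d-2\le\deg E'=\deg\ker(\lambda_0-\psi)+\deg\operatorname{im}(\lambda_0-\psi)\le d-3,$$
which is absurd. Hence $\psi=\lambda_0$. $\Box$

## 4. Singular spectral curves and tangent hyperplanes

The dual of a smooth projective variety is the set of hyperplanes which contain one of its projective tangent spaces.

**Theorem 4.1** *Let $g\ge4$ and let $E\in M$ be general. Then $\mathcal S_E$ is the dual variety of $\mathcal C_E$.*

*Proof.* Let $0\ne\theta\in T^*_E(M)$, and write $\theta=\Theta(z)\,dz$ near a point $x$. By Theorem 3.1 and (2), the hyperplane $\theta$ is tangent to $\mathcal C_E$ at $(x,[v],[\varphi])$ exactly when the function $\varphi\,\Theta(z)\,v$, restricted to the manifold $\varphi(v)=0$, vanishes together with its differential at $(0,v,\varphi)$. By the Lagrange multiplier rule, this means that for some $\lambda_0\in\mathbf C$,
$$\Theta(0)v=\lambda_0v,\qquad \varphi\,\Theta(0)=\lambda_0\varphi,\qquad \varphi(v)=0,\qquad \varphi\,\Theta'(0)\,v=0. \tag{3}$$
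The vanishing of the function itself follows from these equations. By Lemma 4.2 below, such $v,\varphi,\lambda_0$ exist exactly when the spectral curve of $\theta$ is singular over $x$. $\Box$

**Lemma 4.2** *Let $\Theta(z)$ be a square matrix of holomorphic functions. The curve $\det(\lambda-\Theta(z))=0$ has a singular point at $(0,\lambda_0)$ if and only if (3) has a solution with $v\ne0$ and $\varphi\ne0$.*

*Proof.* Put $A=\lambda_0-\Theta(0)$. Both conditions fail if $A$ is invertible, so assume it is not. The partial derivatives of $\det(\lambda-\Theta(z))$ at $(0,\lambda_0)$ are
$$\operatorname{tr}(\operatorname{adj}A)\qquad\text{and}\qquad-\operatorname{tr}(\operatorname{adj}A\cdot\Theta'(0)),$$
where $\operatorname{adj}A$ is the adjugate matrix.

If $A$ has corank 1, the first two equations of (3) determine $v$ and $\varphi$ up to scalars, and we can normalize them so that $\operatorname{adj}A=v\otimes\varphi$. The two derivatives are then $\varphi(v)$ and $-\varphi\,\Theta'(0)\,v$, which proves the equivalence.

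If $A$ has corank $\ge2$, then $\operatorname{adj}A=0$ and the point is singular, so we must solve (3). The identity and $\Theta'(0)$ induce two maps $\ker A\to\operatorname{coker}A$ between spaces of equal dimension. Some nontrivial linear combination of them kills a nonzero vector $v$. The images of $v$ and $\Theta'(0)v$ then span at most a line in $\operatorname{coker}A$. Take for $\varphi$ a nonzero functional on $\operatorname{coker}A$ annihilating them. $\Box$

This completes the proof of the duality. By biduality, $\mathcal C_E$ is in turn the dual variety of $\mathcal S_E$. We also recover the global formulation given in [HR].

**Corollary 4.3** *For $g\ge4$, the set $h^{-1}(\mathcal D)$ is an irreducible hypersurface. It is the closure of the union of the sections of $T^*(M)$ along Hecke curves.*

*Proof.* By Proposition 2.2, every component of $h^{-1}(\mathcal D)$ is a divisor. One which does not dominate $M$ is the inverse image of a divisor of $M$. This is impossible by Corollary 2.4, because a general fiber of $h$ contains a complete curve and is disjoint from $h^{-1}(\mathcal D)$. So all components dominate $M$. Since $\mathcal S_E=\mathcal C_E^*$ is irreducible for general $E$, there is only one.

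A section along a Hecke curve is a complete rational curve, so it lies in a fiber of $h$. Abelian varieties contain no rational curves, so it lies in $h^{-1}(\mathcal D)$.

Conversely, let $E$ be general and let $\theta$ satisfy (3). In the notation of Section 3, $\Theta$ preserves $E^\varphi$ and acts as the scalar $\lambda_0$ on the plane spanned by $e_1$ and $ze_2$ in $E^\varphi/zE^\varphi$. Hence $\theta$ is regular on every $E_{[a:b]}$, and defines a section of $T^*(M)$ along this Hecke curve. $\Box$

## 5. Morphisms between moduli spaces

Let $M'=\mathcal{SU}^s_{C'}(r,d)$, with Hitchin map $h':T^*(M')\to W'$. This section is independent of Sections 3 and 4.

**Theorem 5.1** *Let $C,C'$ have genus $g\ge3$, and let $f:M\to M'$ be a surjective morphism which is finite over an open set $U\subset M'$ with complement of codimension $\ge2$. Then $f$ is biregular.*

If $f$ is proper, we may take for $U$ the set of points with finite fiber.

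*Proof.* Let $R\subset M$ be the zero divisor of $\det df$. Put $V=f^{-1}(U)$ and $Y=V\times_UT^*(U)$, a smooth variety of dimension $2n$. The projection $p:Y\to T^*(U)$ is finite. Pulling back covectors gives a morphism $q:Y\to T^*(M)$, which is an open immersion over $V\setminus R$.

Take a general $s'\in W'$ and put $B=h'^{-1}(s')\cap T^*(U)$. Let $Z$ be a connected component of $p^{-1}(B)=V\times_UB$. A closed subset of codimension $k$ meets a general fiber in codimension $\ge k$. Together with Proposition 2.2 and generic smoothness, this gives the following.

(a) $B$ is the complement of a subset of codimension $\ge2$ in an abelian variety $A'$. In particular, $B$ contains a complete curve and has only constant regular functions.

(b) $Z$ is smooth of dimension $n$. It contains a point over $V\setminus R$ which $h\circ q$ sends outside $\mathcal D$.

The map $Z\to B$ is finite and surjective. A regular function on $Z$ satisfies its characteristic polynomial over $B$, which has constant coefficients by (a). So the function is constant, and $h\circ q$ maps $Z$ to a single point $s$. By (b), $s\notin\mathcal D$, and $q$ maps $Z$ birationally to the abelian variety $A\supset h^{-1}(s)$.

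It follows that $p|_Z=\phi\circ q|_Z$ for a dominant rational map $\phi:A\dashrightarrow A'$. Such a map between abelian varieties of equal dimension is an isogeny followed by a translation, so it is étale. Since $p|_Z$ has finite fibers, so does $q|_Z$, which is therefore an open immersion by Zariski's main theorem. Hence $Z\to B$ is étale.

The fibers of $p$ are fibers of $f$, so the image of $Z$ in $M$ misses $R$. By (a), $Z$ contains a complete curve, and $q$ embeds it in $T^*(M)$. Corollary 2.4 now gives $R=0$.

Thus $f$ is étale. By Proposition 2.3, $U$ is simply connected, so the connected covering $V\to U$ has degree 1. An étale birational morphism is an open immersion, and $f$ is surjective. $\Box$

**Remark 5.2** The proof of [HR, Theorem 5.6] takes an arbitrary component of $f^{-1}(\ell)$, for a general Hecke curve $\ell\subset M'$, and lifts it to $T^*(M)$. It then infers from the affineness of $W$ that $h$ contracts the lift. This requires the components of $f^{-1}(\ell)$ to be complete, and no reason is given for that when $M$ is not projective.

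This completeness implies $(*)$. To see it, factor $f$ as $\nu\circ j$, where $\nu:X\to M'$ is the normalization of $M'$ in the function field of $M$. If $(*)$ fails, Zariski's main theorem gives a prime divisor $G\subset X$ with $\dim(G\cap j(M))\le n-2$. The curve $\ell$ meets $\nu(G)$ by Proposition 2.3. Being a general free rational curve, it misses $\nu(G\cap j(M))$ [Ko, II.3.7]. So some component of $\nu^{-1}(\ell)$ passes through a point outside $j(M)$, and it yields a non-complete component of $f^{-1}(\ell)$.

Nor does completeness follow merely from the high codimension of $\overline M\setminus M$. For non-hyperelliptic $C$ with $(g,r,d)=(3,2,0)$, the polar map of the Coble quartic is a birational morphism $M\to\overline M$ given by cubics [Pau]. A general Hecke curve is a line in this quartic, so it cannot be the birational image of a complete curve in $M$. This is not a counterexample to the statement in [HR], which has $g\ge4$ and a stable target. We do not know whether $(*)$ is automatic there.
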